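\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newcommand{\eqdef}{\stackrel{d}{=}}
\newcommand{\probconv}{\stackrel{p}{\longrightarrow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{MAXIMA OF STATIONARY SYMMETRIC $\alpha$-STABLE\\ RANDOM FIELDS: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Roy and Samorodnitsky on the maxima of a stationary symmetric $\alpha$-stable random field $(0<\alpha<2)$ over growing cubes, including the effective dimension, the value of the limiting constant, and the finer estimates for conservative actions. The series representation of the field is sorted by size separately at each site. What follows the largest term then has the same law at every site and a finite moment of order $\alpha$, so a union bound disposes of it. The scale of the largest term is computed from one explicit wandering set.
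\end{abstract}

\noindent{\small\emph{AMS subject classifications.} Primary 60G60; secondary 60G52, 60G70, 37A40.

\noindent\emph{Keywords.} Stable random field, maxima, series representation, nonsingular action, wandering set, effective dimension.}

\section{Introduction}

This paper is about the extreme values of a stationary symmetric $\alpha$-stable ($S\alpha S$) random field $\{X_t\}_{t\in\Z^d}$ with $0<\alpha<2$. Thus all finite linear combinations of the $X_t$ have $S\alpha S$ laws, and translating the index does not change the law of the field. We consider
\[
M_n:=\max_{t\in B_n}|X_t|,\qquad B_n:=\{0,\ldots,n-1\}^d .
\]

By \cite{Ros95,Ros00}, such a field is generated by a nonsingular action of $\Z^d$. \cite{RS08}, extending the case $d=1$ due to \cite{Sam04}, showed how the action governs $M_n$. Their Theorem 4.3 says that $n^{-d/\alpha}M_n$ tends to zero if the action is conservative and has a Fr\'echet limit otherwise, and gives further estimates in the conservative case. Their Theorem 5.4 sharpens the dichotomy by replacing $d$ with the rank $p$ of $\Z^d$ modulo the kernel of the action. We prove both theorems in full, using no result of that paper or of \cite{Sam04}.

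The first step concerns a deterministic sequence $b_n$ that measures the size of $M_n$. \cite{RS08} treat it by separate arguments for conservative and dissipative actions. These rest on a recurrence theorem, mixed moving average representations over abelian groups, approximation by compactly supported kernels, and counting in rational polytopes. In Sections \ref{s:erg} and \ref{s:bn} one identity handles all actions at once. It comes from splitting the space according to where the kernel first attains its maximum. This device is borrowed from the theory of max-stable and tail processes. Identity \eqref{e:transport} is a form of the inf-argmax formula of \cite{Has18}. The link between a first maximum and summability is in \cite{PS18}; see also \cite{DK17} and \cite{Jan19}. For $p=d$, Proposition \ref{p:bn} corresponds to a formula for the extremal index in \cite{Has21}. We observe that the set in that formula is wandering, which settles the conservative case straight from the definition, and we reach the effective dimension by rounding to a lattice point.

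The second step, from $b_n$ to $M_n$, is where the main simplification lies. The argument of \cite{Sam04}, to which \cite{RS08} refer, estimates the distribution of $M_n$ from above and from below by truncating a series. It needs $b_n$ to grow at least like a power of $n$, and it needs the large values of different terms not to overlap. For conservative actions an auxiliary independent field is added to secure the growth condition. That construction is still present in the extensions of \cite{SR18} and \cite{AMR18}. In Section \ref{s:max} we start from the same series, but sort its terms by size separately at each site. A moment bound for a single real random variable and a union bound then show that, for every action, $M_n$ equals an exactly Fr\'echet variable up to an error of smaller order than $n^{p/\alpha}$. No truncation, growth condition, overlap condition or auxiliary field is needed. That one term dominates a stable series is a classical idea, but we have not seen the theorem derived from it in this way.

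Section \ref{s:fine} contains the remaining assertions of Theorem 4.3 of \cite{RS08}, and Section \ref{s:ex} has two examples.

\section{Group Actions and a Wandering Set}\label{s:erg}

Let $\{\phi_t\}_{t\in\Z^d}$ be a nonsingular action on a $\sigma$-finite standard measure space $(S,\mathcal S,\mu)$, $\mu\ne0$. Null sets are ignored throughout. The derivatives $w_t:=d(\mu\circ\phi_t)/d\mu$ are positive and finite, and
\begin{equation}\label{e:cv}
w_{t+u}=w_u\cdot(w_t\circ\phi_u),\qquad
\int_S w_u\cdot(g\circ\phi_u)\,d\mu=\int_S g\,d\mu\quad(g\ge0).
\end{equation}
As in \cite{RS08}, the field is given in the form
\begin{equation}\label{e:rep}
X_t=\int_S f_t\,dM,\qquad f_t=c_t\,w_t^{1/\alpha}\,f\circ\phi_t,\qquad t\in\Z^d.
\end{equation}
Here $M$ is a $S\alpha S$ random measure with control measure $\mu$, $f\in L^\alpha(\mu)$, and the maps $c_t:S\to\{-1,1\}$ satisfy $c_{t+u}=c_u\cdot(c_t\circ\phi_u)$. We make the usual full support assumption: at almost every point some $f_t$ is nonzero. By \eqref{e:cv}, all the $f_t$ have the same $L^\alpha$ norm $\sigma>0$.

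Let $K$ be a subgroup of $\Z^d$ such that $\phi_k$ is the identity for all $k\in K$. Write $\Z^d/K=\bar F\oplus\bar N$, with $\bar F$ free of rank $p$ and $\bar N$ finite of order $l$. As in \cite{RS08}, we assume $p\geq1$. Let $F$ be a subgroup of $\Z^d$ that projects isomorphically onto $\bar F$, and let $N$ be the preimage of $\bar N$. Then
\[
\Z^d=F\oplus N,\qquad [N:K]=l .
\]
Two choices of $K$ matter. If $K$ is the whole kernel of the action, then $p$ is the effective dimension. If $K=\{0\}$, then $F=\Z^d$, $p=d$ and $l=1$.

A measurable set $A$ is \emph{wandering} if the sets $\phi_u(A)$, $u\in F$, are disjoint. The action $\{\phi_u\}_{u\in F}$ is \emph{conservative} if all wandering sets are null. Its \emph{dissipative part} $\D$ is characterized by two properties: it is the union of the $F$-translates of one wandering set, and it contains every wandering set; see Section 1.6 of \cite{Aar97}. We now construct it explicitly.

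Since $|f_t|$ depends only on $t+K$, each of the functions
\[
h_u:=\max_{t\in u+N}|f_t|^\alpha,\qquad u\in F,
\]
is a maximum of $l$ integrable functions. By \eqref{e:cv},
\begin{equation}\label{e:h}
h_{u+v}=w_u\cdot(h_v\circ\phi_u),\qquad u,v\in F.
\end{equation}
Give $F\simeq\Z^p$ the lexicographic order $\prec$. For $0\in E\subseteq F$ put
\[
W(E):=\{h_v\le h_0\text{ for all }v\in E,\text{ with strict inequality if }v\prec0\}.
\]
This set shrinks as $E$ grows. The order is translation invariant, so \eqref{e:h} gives, for any $E\subseteq F$ and $u\in E$,
\begin{equation}\label{e:first}
\phi_u^{-1}\big(W(E-u)\big)=\{s:\ u\text{ is the first maximizer of }v\mapsto h_v(s)\text{ on }E\}.
\end{equation}
Set
\[
W:=W(F),\qquad \kappa:=\int_W h_0\,d\mu<\infty .
\]

\begin{lemma}\label{l:W}
1. The set $W$ is wandering, and
\[
\D=\bigcup_{u\in F}\phi_u(W)=\Big\{\sum_{u\in F}h_u<\infty\Big\}.
\]
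Moreover, $\kappa=0$ if and only if $\{\phi_u\}_{u\in F}$ is conservative.

2. If $W_*$ is any wandering set whose $F$-translates cover $\D$, then
\begin{equation}\label{e:kappa}
\kappa=\int_{W_*}\sup_{t\in\Z^d}|f_t|^\alpha\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
1. There is at most one first maximizer on $F$, so $W$ is wandering by \eqref{e:first}. For any wandering set $A$,
\[
\int_A\sum_{u\in F}h_u\,d\mu=\sum_{u\in F}\int_{\phi_u(A)}h_0\,d\mu<\infty .
\]
A summable nonnegative family that is not identically zero has a finite nonempty set of maximizers, and hence a first one. By full support and \eqref{e:first}, therefore,
\[
A\subseteq\Big\{\sum_{u\in F}h_u<\infty\Big\}\subseteq\bigcup_{u\in F}\phi_u(W).
\]
This applies in particular to $A=\phi_u(W)$, and the description of $\D$ follows. So the action is conservative exactly when $\mu(W)=0$. On $W$ we have $h_0>h_v\ge0$ for any $v\prec0$, so this is the same as $\kappa=0$.

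2. By \eqref{e:h}, the function $h^*:=\sup_u h_u=\sup_t|f_t|^\alpha$ satisfies $h^*=w_u\cdot(h^*\circ\phi_u)$. Hence the measure $d\rho=h^*d\mu$ is $F$-invariant, and
\[
\rho(W_*)=\sum_{u\in F}\rho\big(W_*\cap\phi_u(W)\big)=\sum_{u\in F}\rho\big(\phi_{-u}(W_*)\cap W\big)=\rho(W)=\kappa .\qedhere
\]
\end{proof}

\section{Growth of the Deterministic Sequence}\label{s:bn}

We turn to the sequence
\[
b_n:=\Big(\int_S\max_{t\in B_n}|f_t|^\alpha\,d\mu\Big)^{1/\alpha}.
\]
Let $L$ be the linear projection of $\R^d$ onto $\spn F$ along $\spn N=\spn K$, and put
\[
Q:=L\big([0,1]^d\big).
\]
We normalize volume on $\spn F$ so that a fundamental cell of $F$ has volume one. The set $Q$ is compact and convex with nonempty interior, so $0<\vol(Q)<\infty$. If $K=\{0\}$, then $\vol(Q)=1$.

\begin{propn}\label{p:bn}
As $n\to\infty$, we have $n^{-p}\,b_n^\alpha\to\vol(Q)\,\kappa$.
\end{propn}

\begin{proof}
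Let $E\subseteq F$ be finite and nonempty. The sets \eqref{e:first}, $u\in E$, partition $S$. A change of variables on each of them gives
\begin{equation}\label{e:transport}
\beta(E):=\int_S\max_{u\in E}h_u\,d\mu=\sum_{u\in E}\int_{W(E-u)}h_0\,d\mu .
\end{equation}
Fix $a\ge0$ and take $E=E_n(a):=F\cap L([a,n-1-a]^d)$. This is the set of lattice points in a translate of the convex body $(n-1-2a)Q$. It has $(\vol(Q)+o(1))n^p$ elements, of which $o(n^p)$ lie within a fixed distance of the boundary. Thus, for a fixed finite $J$ with $0\in J\subseteq F$, we have $J\subseteq E-u$ for all but $o(n^p)$ of the points $u\in E$.

Every term of the sum in \eqref{e:transport} lies between $\kappa$ and $\int_Sh_0\,d\mu$, and all but $o(n^p)$ terms are at most $\int_{W(J)}h_0\,d\mu$. The last integral decreases to $\kappa$ as $J\uparrow F$. Therefore
\begin{equation}\label{e:beta}
n^{-p}\beta\big(E_n(a)\big)\to\vol(Q)\,\kappa .
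\end{equation}

Choose $r$ so that every point of $\spn K$ is within sup-norm distance $r$ of $K$. For $t\in\Z^d$ and real $a<b$,
\begin{equation}\label{e:round}
Lt\in L\big([a+r,b-r]^d\big)\ \Longrightarrow\ (t+K)\cap[a,b]^d\neq\emptyset\ \Longrightarrow\ Lt\in L\big([a,b]^d\big).
\end{equation}
Indeed, if $Lt=Lx$, then $x-t\in\spn K$, so a point of $t+K$ lies within distance $r$ of $x$. The second implication holds because $L$ vanishes on $K$. Now $|f_t|$ depends only on $t+K$, and $h_u$ is the maximum of $|f_t|^\alpha$ over all $t$ with $Lt=u$. So \eqref{e:round} gives
\[
\beta\big(E_n(r)\big)\le b_n^\alpha\le\beta\big(E_n(0)\big),
\]
and \eqref{e:beta} finishes the proof.
\end{proof}

The next statement is needed only to express the limit in the notation of \cite{RS08}.

\begin{cor}\label{c:const}
1. For every $x\in\Z^d$,
\[
\mathcal V:=\lim_{n\to\infty}n^{-p}\,\big|\{t\in x+F:\ (t+K)\cap[-n,n]^d\ne\emptyset\}\big|=2^p\vol(Q).
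\]

2. Let $H=\Z^d/K$ and $\mu(\D)>0$. Suppose that a field $\{\int_{\D}\tilde f_t\,dM\}_{t\in\Z^d}$ with $|\tilde f_t|=|f_t|$ has the law of a mixed moving average
\begin{equation}\label{e:mma}
\Big\{\int_{S'\times H}g(y,t+s)\,M'(dy,ds)\Big\}_{t\in\Z^d},
\end{equation}
where the control measure of $M'$ is the product of a $\sigma$-finite measure $\nu$ and counting measure. Then, with $g^*(y):=\sup_{s\in H}|g(y,s)|$,
\[
\kappa=l\int_{S'}(g^*)^\alpha\,d\nu .
\]
\end{cor}

\begin{proof}
1. The map $L$ is a bijection from $x+F$ onto $F$. Apply \eqref{e:round} with $[a,b]=[-n,n]$ and count lattice points as before.

2. The number $b_n^\alpha$ is the integral of $\|x\|_\infty^\alpha$ against the spectral measure of the corresponding $S\alpha S$ vector, so it depends only on the law of the field \citep[see also][Corollary 4.4.6]{ST94}. We apply Proposition \ref{p:bn} to both representations.

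Each $\phi_t$ maps wandering sets to wandering sets, so $\D$ is $\Z^d$-invariant. As $W\subseteq\D$, the first representation gives the limit $\vol(Q)\kappa$. The second is generated by translations on $\{g^*>0\}\times H$. There we may use \eqref{e:kappa} with $W_*=\{g^*>0\}\times\bar N$, which gives the limit $\vol(Q)\,l\int(g^*)^\alpha d\nu$.
\end{proof}

\section{The Limit Theorem for the Maxima}\label{s:max}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and let $(\varepsilon_j)$ be an independent sequence of i.i.d.\ symmetric signs. Then $Z_\alpha:=\Gamma_1^{-1/\alpha}$ is standard Fr\'echet: $P(Z_\alpha\le z)=e^{-z^{-\alpha}}$ for $z>0$. Let $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$.

We use the LePage series in the following form \citep[Theorem 1.4.2]{ST94}. If $(\xi_j)$ are i.i.d., independent of $(\Gamma_j)$ and $(\varepsilon_j)$, and $E|\xi_1|^\alpha<\infty$, then $C_\alpha^{1/\alpha}\sum_j\varepsilon_j\Gamma_j^{-1/\alpha}\xi_j$ converges a.s.\ to a $S\alpha S$ variable with scale $(E|\xi_1|^\alpha)^{1/\alpha}$.

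Fix $n$. Following \cite{Sam04}, take $U_1,U_2,\ldots$ i.i.d., independent of $(\Gamma_j)$ and $(\varepsilon_j)$, with law $b_n^{-\alpha}\max_{t\in B_n}|f_t|^\alpha\,d\mu$, and put
\[
\xi_j(t)=\xi_j^{(n)}(t):=\frac{f_t(U_j)}{\max_{u\in B_n}|f_u(U_j)|},\qquad t\in B_n.
\]
Then
\begin{equation}\label{e:xi}
\max_{t\in B_n}|\xi_j(t)|=1,\qquad b_n^\alpha\,E|\xi_j(t)|^\alpha=\sigma^\alpha .
\end{equation}
Applied to linear combinations, the quoted theorem shows that $(C_\alpha^{-1/\alpha}X_t)_{t\in B_n}$ has the same law as
\begin{equation}\label{e:series}
\widetilde X_t:=b_n\sum_{j\ge1}\varepsilon_j\Gamma_j^{-1/\alpha}\xi_j(t),\qquad t\in B_n .
\end{equation}
In particular $M_n\eqdef C_\alpha^{1/\alpha}\widetilde M_n$, where $\widetilde M_n:=\max_{t\in B_n}|\widetilde X_t|$.

It is well known that deleting initial terms of a LePage series improves its integrability. We include a proof of what we need.

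\begin{lemma}\label{l:moment}
For each integer $m\ge1$, the variable $R_m:=\sum_{j>m}\varepsilon_j\Gamma_j^{-1/\alpha}$ satisfies $E|R_m|^{\alpha m}<\infty$.
\end{lemma}

\begin{proof}
Let $T_m:=\sup_{j>m}j/\Gamma_j$. Since $P(\Gamma_j<j/x)\le(j/x)^j/j!\le(e/x)^j$, we have $P(T_m>x)=O(x^{-m-1})$, and so $ET_m^m<\infty$. Khintchine's inequality, applied conditionally on $(\Gamma_j)$, gives
\[
E|R_m|^{\alpha m}\le C\,E\Big(\sum_{j>m}\Gamma_j^{-2/\alpha}\Big)^{\alpha m/2}
\le C\Big(\sum_{j\geq1}j^{-2/\alpha}\Big)^{\alpha m/2}ET_m^m<\infty .\qedhere
\]
\end{proof}

For $t\in B_n$, let $Y_1(t)\ge Y_2(t)\ge\cdots$ be the absolute values of the nonzero terms of \eqref{e:series}, including the factor $b_n$, in decreasing order. The main theorem uses the next proposition only with $m=1$, when the term containing $Y_2$ is absent.

\begin{propn}\label{p:sort}
For each integer $m\ge1$ there are random variables $\Delta_n$ such that $n^{-p/(\alpha m)}\Delta_n\probconv0$ and
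\begin{equation}\label{e:key}
\big|\widetilde M_n-b_nZ_\alpha\big|\le(m-1)\max_{t\in B_n}Y_2(t)+\Delta_n .
\end{equation}
\end{propn}

\begin{proof}
Fix $t\in B_n$. The nonzero numbers $b_n\Gamma_j^{-1/\alpha}|\xi_j(t)|$ are the image of an independently marked Poisson process, so they form a Poisson process on $(0,\infty)$. By \eqref{e:xi}, the expected number of them above $y$ is $E(b_n|\xi_1(t)|/y)^\alpha=(\sigma/y)^\alpha$. Hence, whatever $n$ and $t$ are,
\[
\big(Y_j(t)\big)_{j\geq 1}\eqdef\big(\sigma\Gamma_j^{-1/\alpha}\big)_{j\geq1}.
\]
Given $(\Gamma_j)$ and $(U_j)$, the series \eqref{e:series} has independent symmetric signs and square summable coefficients. It converges unconditionally in $L^2$, so sorting its terms almost surely preserves its sum, and the signs of the sorted terms are again independent and symmetric. Consequently the sum $R(t)$ of all but the $m$ largest terms has the law of $\sigma R_m$. Also,
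\[
\big||\widetilde X_t|-Y_1(t)\big|\le(m-1)Y_2(t)+|R(t)| .
\]
By \eqref{e:xi}, $\max_{t\in B_n}Y_1(t)=b_nZ_\alpha$. So \eqref{e:key} holds with $\Delta_n:=\max_{t\in B_n}|R(t)|$.

For $k\in K$ we have $f_{t+k}=c_kf_t$, and hence $f_{t+2k}=f_t$. Thus $R(t)$ depends only on $t+2K$. Since $B_n\subseteq E_n(0)+N$ and $[N:2K]<\infty$, the cube $B_n$ meets at most $Cn^p$ cosets of $2K$. For every $\epsilon>0$, therefore,
\[
P\big(\Delta_n^{\alpha m}>\epsilon n^p\big)\le Cn^p\,P\big(|\sigma R_m|^{\alpha m}>\epsilon n^p\big),
\]
which tends to zero by Lemma \ref{l:moment}.
\end{proof}

We can now prove the main theorem.

\begin{thm}[Roy and Samorodnitsky]\label{t:main}
Let $\{X_t\}_{t\in\Z^d}$ be given by \eqref{e:rep}, with $0<\alpha<2$, and let $K$, $F$ and $p$ be as in Section \ref{s:erg}.

1. If $\{\phi_u\}_{u\in F}$ is not conservative, then
\[
n^{-p/\alpha}M_n\Rightarrow c\,Z_\alpha,\qquad c=\big(C_\alpha\vol(Q)\,\kappa\big)^{1/\alpha}\in(0,\infty).
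\]
In terms of any representation \eqref{e:mma} of the dissipative part,
\begin{equation}\label{e:c}
c=\Big(\frac{\mathcal V\,l\,C_\alpha}{2^p}\int_{S'}(g^*)^\alpha\,d\nu\Big)^{1/\alpha}.
\end{equation}

2. If $\{\phi_u\}_{u\in F}$ is conservative, then $n^{-p/\alpha}M_n\probconv0$.
\end{thm}

\begin{proof}
Proposition \ref{p:sort} with $m=1$ and Proposition \ref{p:bn} give
\[
n^{-p/\alpha}\widetilde M_n\probconv\big(\vol(Q)\,\kappa\big)^{1/\alpha}Z_\alpha .
\]
By Lemma \ref{l:W}, $\kappa$ vanishes exactly in the conservative case. Formula \eqref{e:c} is Corollary \ref{c:const}.
\end{proof}

\begin{remark}
With $K$ equal to the kernel of the action, this is Theorem 5.4 of \cite{RS08}. Their $g^*$ refers to the kernels $\tilde f_t=w_t^{1/\alpha}f\circ\phi_t$, indexed by $H$. Their test for the dissipative part of that field is $\sum_{t\in H}|\tilde f_t|^\alpha<\infty$, and this defines $\D$ by Lemma \ref{l:W}.

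With $K=\{0\}$ and $\tilde f_t=f_t$ we get the dichotomy in their Theorem 4.3, with $c^\alpha=C_\alpha\int(g^*)^\alpha d\nu$. Since the limit depends only on the law of the field, we also recover the fact that conservativity of the $\Z^d$-action does not depend on the representation.
\end{remark}

\section{Finer Estimates}\label{s:fine}

For conservative actions, Theorem 4.3 of \cite{RS08} also compares $M_n$ with $b_n$ itself. These assertions hold for any action. Parts 1 and 2 below use standard tools: L\'evy's reflection argument, and a splitting of the series that yields bounds of the type found by \cite{MP84}. Parts 3 and 4 follow from Proposition \ref{p:sort} with $m$ large.

\begin{thm}[Roy and Samorodnitsky]\label{t:fine}
Let $\{X_t\}_{t\in\Z^d}$ be given by \eqref{e:rep}.

1. If $a_n>0$ and $a_n=o(b_n)$, then $\{M_n/a_n\}$ is not tight.

2. The sequence $\{M_n/(b_n\zeta_n)\}_{n\ge2}$ is tight, where
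\[
\zeta_n=\begin{cases}1,&0<\alpha<1,\\ \max(1,\log\log n),&\alpha=1,\\ (\log n)^{1-1/\alpha},&1<\alpha<2.\end{cases}
\]

3. If $\inf_n n^{-\theta}b_n>0$ for some $\theta>0$, then $\{M_n/b_n\}$ is tight.

4. If the hypothesis of part 3 holds and, for every $\epsilon>0$,
\begin{equation}\label{e:overlap}
P\big(|\xi_1^{(n)}(t)|>\epsilon\text{ and }|\xi_2^{(n)}(t)|>\epsilon\text{ for some }t\in B_n\big)\to0,
\end{equation}
then $M_n/b_n\Rightarrow C_\alpha^{1/\alpha}Z_\alpha$.
\end{thm}

\begin{proof}
1. Condition on everything except $\varepsilon_1$, and pick $t$ with $|\xi_1(t)|=1$. At least one of the two values of $\varepsilon_1$ makes $|\widetilde X_t|\ge b_nZ_\alpha$. So $P(\widetilde M_n\ge b_n)\ge\frac12P(Z_\alpha\ge1)>0$ for all $n$.

2. Let $k=\lceil\log n\rceil$ and $T=\sup_{j\ge1}j/\Gamma_j$, which is finite a.s.\ by the law of large numbers. The $j$th term of \eqref{e:series} is at most $b_n(T/j)^{1/\alpha}$ in absolute value. Bound the first $k$ terms by the triangle inequality. To the remaining terms apply, conditionally on $(\Gamma_j)$ and $(U_j)$, Hoeffding's inequality
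\[
P\Big(\Big|\sum_j\varepsilon_jy_j\Big|>x\Big(\sum_jy_j^2\Big)^{1/2}\Big)\le2e^{-x^2/2}
\]
with $x^2=2(d+1)k$. Outside an event of probability at most $2n^de^{-(d+1)k}\le2/n$, we obtain
\[
\widetilde M_n\le b_nT^{1/\alpha}\bigg[\sum_{j\le k}j^{-1/\alpha}+\Big(2(d+1)k\sum_{j>k}j^{-2/\alpha}\Big)^{1/2}\bigg].
\]
The second term in the bracket is $O(k^{1-1/\alpha})$, and both terms are $O(\zeta_n)$.

3. Choose $m$ with $p/(\alpha m)\le\theta$. Then $\Delta_n/b_n\probconv0$ in \eqref{e:key}. Since $Y_2(t)\le b_nZ_\alpha$, we have $\widetilde M_n/b_n\le mZ_\alpha+\Delta_n/b_n$.

4. Keep the same $m$, and fix $k\geq2$ and $\epsilon>0$. Apply \eqref{e:overlap} to each pair of indices up to $k$. With probability tending to one, for every $t\in B_n$ at most one $j\le k$ has $|\xi_j(t)|>\epsilon$. On that event
\[
b_n^{-1}\max_{t\in B_n}Y_2(t)\le\max\big(\epsilon Z_\alpha,\ \Gamma_{k+1}^{-1/\alpha}\big).
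\]
Letting $\epsilon\to0$ and $k\to\infty$ shows that the left side tends to zero in probability. By \eqref{e:key}, $\widetilde M_n/b_n\probconv Z_\alpha$.
\end{proof}

\section{Examples}\label{s:ex}

Formula \eqref{e:kappa} allows the constant to be read off the given representation, as the first example shows.

\begin{example}
Example 6.2 of \cite{RS08} has $S=\R\times\{-1,1\}$ with the product of Lebesgue and counting measures, $c_t\equiv1$, and
\[
\phi_{(i,j,k)}(x,y)=\big(x+i+2j,\,(-1)^ky\big).
\]
Take $K$ to be the kernel and $F=\Z\times\{0\}\times\{0\}$. Then $L(i,j,k)=(i+2j,0,0)$, so $p=1$ and $\vol(Q)=3$. The set $[0,1)\times\{-1,1\}$ is wandering and its translates cover $S$. After restricting to the support of the kernels, which does not affect \eqref{e:kappa}, we get
\[
n^{-1/\alpha}M_n\Rightarrow\Big(6\,C_\alpha\int_0^1\sup_{i\in\Z,\ y=\pm1}|f(x+i,y)|^\alpha\,dx\Big)^{1/\alpha}Z_\alpha .
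\]
\end{example}

The second example explains why we counted cosets of $2K$, and not of $K$, in Proposition \ref{p:sort}.

\begin{example}
Let $S=\Z\times\{-1,1\}$ with counting measure, and put
\[
\phi_{(i,j)}(x,y)=(x+i,y),\qquad c_{(i,j)}(x,y)=y^j,\qquad f=I_{\{x=0\}} .
\]
Then $X_{(i,j)}=A_i+(-1)^jA_i'$, where the $A_i$ and $A_i'$ are i.i.d.\ standard $S\alpha S$ variables. The kernel is $K=\{0\}\times\Z$, but $|X_t|$ is not constant on its cosets. Here $p=1$, $\vol(Q)=1$ and $\kappa=2$, so $n^{-1/\alpha}M_n\Rightarrow(2C_\alpha)^{1/\alpha}Z_\alpha$. This can be checked directly, because $M_n=\max_{0\le i<n}(|A_i|+|A_i'|)$ for $n\ge2$.
\end{example}

\begin{thebibliography}{99}

\bibitem[Aaronson(1997)]{Aar97}
Aaronson, J. (1997). \emph{An Introduction to Infinite Ergodic Theory}. American Mathematical Society, Providence.

\bibitem[Athreya et~al.(2018)]{AMR18}
Athreya, J., Mj, M. and Roy, P. (2018). Stable random fields, Patterson--Sullivan measures and extremal cocycle growth. arXiv:1809.08295.

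\bibitem[Dombry and Kabluchko(2017)]{DK17}
Dombry, C. and Kabluchko, Z. (2017). Ergodic decompositions of stationary max-stable processes in terms of their spectral functions. \emph{Stochastic Process. Appl.} \textbf{127}. arXiv:1601.00792.

\bibitem[Hashorva(2018)]{Has18}
Hashorva, E. (2018). Representations of max-stable processes via exponential tilting. \emph{Stochastic Process. Appl.} \textbf{128}, 2952--2978.

\bibitem[Hashorva(2021)]{Has21}
Hashorva, E. (2021). On extremal index of max-stable random fields. \emph{Lith. Math. J.} \textbf{61}. arXiv:2003.00727.

\bibitem[Jan{\ss}en(2019)]{Jan19}
Jan{\ss}en, A. (2019). Spectral tail processes and max-stable approximations of multivariate regularly varying time series. \emph{Stochastic Process. Appl.} \textbf{129}. arXiv:1704.06179.

\bibitem[Marcus and Pisier(1984)]{MP84}
Marcus, M.~B. and Pisier, G. (1984). Characterizations of almost surely continuous $p$-stable random Fourier series and strongly stationary processes. \emph{Acta Math.} \textbf{152}, 245--301.

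\bibitem[Planini\'c and Soulier(2018)]{PS18}
Planini\'c, H. and Soulier, P. (2018). The tail process revisited. \emph{Extremes} \textbf{21}. arXiv:1706.04767.

\bibitem[Rosi\'nski(1995)]{Ros95}
Rosi\'nski, J. (1995). On the structure of stationary stable processes. \emph{Ann. Probab.} \textbf{23}, 1163--1187.

\bibitem[Rosi\'nski(2000)]{Ros00}
Rosi\'nski, J. (2000). Decomposition of stationary $\alpha$-stable random fields. \emph{Ann. Probab.} \textbf{28}, 1797--1813.

\bibitem[Roy and Samorodnitsky(2008)]{RS08}
Roy, P. and Samorodnitsky, G. (2008). Stationary symmetric $\alpha$-stable discrete parameter random fields. \emph{J. Theoret. Probab.} \textbf{21}, 212--233. arXiv:math/0607587.

\bibitem[Samorodnitsky(2004)]{Sam04}
Samorodnitsky, G. (2004). Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes. \emph{Ann. Probab.} \textbf{32}, 1438--1468.

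\bibitem[Samorodnitsky and Taqqu(1994)]{ST94}
Samorodnitsky, G. and Taqqu, M.~S. (1994). \emph{Stable Non-Gaussian Random Processes}. Chapman and Hall, New York.

\bibitem[Sarkar and Roy(2018)]{SR18}
Sarkar, S. and Roy, P. (2018). Stable random fields indexed by finitely generated free groups. \emph{Ann. Probab.} \textbf{46}. arXiv:1608.03887.

\end{thebibliography}

\end{document}
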